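\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Sg}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\f}{\mathsf f}

\title{Noncolliding Macdonald Walks with Infinitely Many Particles\\ and General Specializations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Petrov obtained a chain of finitely many noncolliding particles as a limit of the branching rule for Macdonald polynomials. He used the principal specialization, and partitions that differ from a rectangle by a fixed diagram. We remove both restrictions. For all $q,t\in[0,1)$ and every exponentially decaying sequence of variables, the branching rule converges, uniformly in the partition, to a Markov kernel on infinite signatures. The convergence is exponentially fast exactly for these sequences. In the Schur case we show that convergence is equivalent to summability of the variables, and we find the exact order of the error. Under the principal specialization the limit has a product form, which extends Petrov's sum-to-one identity to infinitely many particles. We also classify the stationary distributions of the limiting chain for every geometric progression, and describe the boundary of the Gelfand--Tsetlin graph for all the specializations above.

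\medskip\noindent
\emph{Key words:} Macdonald polynomials; branching rule; noncolliding random walks; Gelfand--Tsetlin graph
\end{abstract}

\section{Introduction}

\subsection{Overview}

Discrete analogues of the Dyson Brownian motion are usually built from summation identities for symmetric polynomials. The Macdonald dynamics of Borodin and Corwin \cite{BC}, for instance, rests on the Cauchy identity. Petrov \cite{P} showed that the branching rule can play the same role. He evaluated it at $(1,t,\dots,t^{N-1})$, applied it to a large rectangle with a fixed diagram removed from the corner, and sent $N$ to infinity. The outcome is a chain $\Upsilon_m$ of $m$ noncolliding particles with an absorbing wall. His main result \cite[Theorem~1.1]{P} says that the explicit weights of $\Upsilon_m$ sum to one. The case $t=q$ of this chain was analyzed further in \cite{PT}.

That computation uses both of its hypotheses. The principal specialization turns each Macdonald polynomial into a product, and the shape of the partition keeps the number of particles finite. Here we take the limit for arbitrary partitions and for variables at which no product formula is available. We obtain the following.
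\begin{itemize}\itemsep=0pt
\item (General variables) For all $(q,t)$, the branching rule has a limit whenever the variables decay exponentially, and also under a weaker condition. At $t=q$ the limit exists exactly when the variables are summable.
\item (Geometric progressions) Each ratio $c\in(0,1)$ gives a time-homogeneous chain with possibly infinitely many particles. We find all of its stationary distributions.
\item (Principal specialization) For $c=t$ the transition probabilities are explicit products. Their normalization contains the identity of \cite{P} as a special case.
\end{itemize}

The closest earlier results for arbitrary partitions concern the boundary of the Gelfand--Tsetlin graph, where the variables are deleted starting from the other end. This boundary was identified with infinite signatures by Gorin \cite{G} for $t=q$, by Cuenca \cite{C} for $t=q^\theta$ with $\theta\in\Z_{\ge1}$, by Olshanski \cite{O} for $q,t\in(0,1)$, and by Van Peski \cite{VP} for $q=0$. All these works use the principal specialization and exact formulas attached to it. Gorin \cite[Section~1.4]{G} asked what happens for other sequences of variables. Theorem~\ref{thm:boundary} below answers this, in his setting $t=q$, for all monotone summable sequences. It also extends the boundary theorem for general $(q,t)$ to all exponentially decaying sequences.

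Our method is to cut a Gelfand--Tsetlin pattern along a diagonal and to compare one of the two pieces with the Pieri rule. This gives regeneration events, to which we apply a coupling argument of Doeblin type. The comparison uses that the Macdonald weights have summable interactions for fixed $q,t<1$. Bounds of this kind were recently used by Gorin \cite{G26} to prove a law of large numbers on the Young graph.

\subsection{Limits of the branching rule}

Throughout the paper $q,t\in[0,1)$, we read $0^0$ as $1$, and
\[
x_1\ge x_2\ge\dots>0,\qquad x_n\to0 .
\]
Let $\Sg_N$ be the set of signatures $\kappa=(\kappa_1\ge\dots\ge\kappa_N)\in\Z^N$, and let $\Sg_\infty$ be the set of infinite nonincreasing integer sequences, with the product topology. We write $\kappa_{\le r}$ for the first $r$ entries of $\kappa$, $\kappa_{>r}$ for the others, and $|\kappa|$ for the sum of the entries. Interlacing $\mu\prec\kappa$ means $\kappa_1\ge\mu_1\ge\kappa_2\ge\mu_2\ge\cdots$.

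The branching rule for the Macdonald polynomials $P_\kappa$ says that
\begin{equation}\label{eq:Gamma}
\Gamma_N(\kappa,\mu)=\psi_{\kappa/\mu}\,x_1^{|\kappa|-|\mu|}\,
\frac{P_\mu(x_2,\dots,x_N)}{P_\kappa(x_1,\dots,x_N)}\,\mathbf 1_{\mu\prec\kappa}
\end{equation}
is a Markov kernel from $\Sg_N$ to $\Sg_{N-1}$. The coefficient $\psi_{\kappa/\mu}$ is recalled in \eqref{eq:psi}. In one step each column of $\kappa$ loses at most one box. The columns are the particles, and height zero is the wall.

To measure convergence uniformly in $\kappa$, fix $r<R$. Let $\Delta_r(R)$ be the supremum of the total variation distance between the laws of $\mu_{\le r}$ under $\Gamma_N(\kappa,\cdot)$ and $\Gamma_{N'}(\kappa',\cdot)$. The supremum is over all $N,N'\ge R$ and all $\kappa\in\Sg_N$, $\kappa'\in\Sg_{N'}$ with $\kappa_{\le R}=\kappa'_{\le R}$. For $n\ge r$ put
\[
B_r(n)=\sum_{i\le r}\sum_{j>n}\frac{x_j}{x_i-x_j}\in(0,\infty],
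\]
and consider the condition
\begin{equation}\label{eq:cond}
\liminf_{r\to\infty}B_r(r)<\infty .
\end{equation}

\begin{Theorem}\label{thm:main}
\begin{enumerate}
\item[\rm(i)] If \eqref{eq:cond} holds, then $\Delta_r(R)\to0$ as $R\to\infty$ for every $r$. If $\sum x_n=\infty$, then $\Delta_1(R)$ does not tend to $0$.
\item[\rm(ii)] The quantity $\Delta_r(R)$ decays exponentially in $R$ for every $r$ if and only if $\limsup x_n^{1/n}<1$.
\item[\rm(iii)] Let $t=q$. Then $\Delta_r(R)\to0$ for every $r$ if and only if $p=\sum x_n$ is finite. In this case, for all $r<R$,
\[
\frac{x_1}{p^2}\sum_{j>R}x_j\le\Delta_r(R)\le2\sum_{j>R}\frac{x_j}{x_1-x_j}.
\]
\end{enumerate}
\end{Theorem}

Call $x$ \emph{admissible} if \eqref{eq:cond} holds, or if $t=q$ and $\sum x_n<\infty$. Exponential decay implies \eqref{eq:cond}, see Lemma~\ref{lem:cuts}. Condition \eqref{eq:cond} implies summability, but it forces no faster decay. Indeed, take any nonincreasing summable sequence $y$ and replace $y_j$ by $\min(y_j,\varepsilon_k)$ for $j>r_k$, $k=1,2,\dots$. If the $\varepsilon_k$ are small enough and the $r_k$ sparse enough, the result satisfies \eqref{eq:cond} and agrees with $y$ infinitely often.

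\begin{Corollary}\label{cor:limit}
Let $x$ be admissible. There is a weakly continuous Markov kernel $\Gamma^x$ on $\Sg_\infty$ such that $\Gamma_N(\kappa^{(N)},\cdot)\to\Gamma^x(\kappa,\cdot)$ in finite-dimensional distributions whenever $\kappa^{(N)}\to\kappa$ coordinatewise. The chain obtained by deleting $x_1,x_2,\dots$ in turn converges to the Markov chain whose $k$-th step is $\Gamma^{(x_k,x_{k+1},\dots)}$. For $x_n=c^{n-1}$, $0<c<1$, this chain is time-homogeneous.
\end{Corollary}

For the principal specialization the limit is explicit. Put
\[
\Pi(u)=\frac{(tu;q)_\infty}{(u;q)_\infty},\qquad (u;q)_k=\prod_{i=0}^{k-1}(1-uq^i).
\]
For $\kappa\in\Sg_\infty$, let $\mathcal N(\kappa)$ be the countable set of $\mu\prec\kappa$ with $\mu_j=\kappa_{j+1}$ for all large $j$. For such $\mu$ define
\begin{equation}\label{eq:Upsilon}
\Upsilon_\infty(\kappa,\mu)=(t;q)_\infty\,\psi_{\kappa/\mu}\,
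\prod_{j\ge1}t^{\,j(\mu_j-\kappa_{j+1})}\,\Pi\bigl(q^{\kappa_1-\kappa_{j+1}}t^j\bigr)
\prod_{1\le i<j}\frac{\Pi(q^{\kappa_{i+1}-\kappa_{j+1}}t^{j-i})}{\Pi(q^{\mu_i-\mu_j}t^{j-i})}.
\end{equation}
Here $\psi_{\kappa/\mu}$ is the product \eqref{eq:psi} with $N=\infty$. Only finitely many of its factors differ from $1$.

\begin{Theorem}\label{thm:sum}
Let $0<t<1$ and $x_n=t^{n-1}$. For every $\kappa\in\Sg_\infty$ the measure $\Gamma^x(\kappa,\cdot)$ is carried by $\mathcal N(\kappa)$ and has the atoms \eqref{eq:Upsilon}. In particular,
\[
\sum_{\mu\in\mathcal N(\kappa)}\Upsilon_\infty(\kappa,\mu)=1 .
\]
\end{Theorem}

If $\kappa$ is a partition with at most $m$ columns, this is \cite[Theorem~1.1]{P}, with particles at $\mathsf x_i=(\text{height of column }i)+m-i$. If $\kappa_j\to-\infty$, there are infinitely many particles.

One case is left open. For $t\ne q$ we do not know whether summability alone implies convergence. For example, $x_n=n^{-2}$ is covered only when $t=q$.

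\subsection{Outline}

Section~\ref{sec:review} collects the formulas we use. Section~\ref{sec:limit} proves parts (i) and (ii) of Theorem~\ref{thm:main} and deduces Corollary~\ref{cor:limit} from that theorem. Part (iii) is proved in Section~\ref{sec:schur}. Section~\ref{sec:geom} treats geometric progressions: it contains the proof of Theorem~\ref{thm:sum} and the classification of stationary distributions. Section~\ref{sec:GT} describes the boundary of the Gelfand--Tsetlin graph.

\section{Review of Macdonald polynomials}\label{sec:review}

The facts in this section are standard, see \cite[Chapter~VI]{M} and \cite[Section~2]{BC}.

\subsection{Branching}

The symmetric Laurent polynomial $P_\lambda(z_1,\dots,z_N)$, $\lambda\in\Sg_N$, is homogeneous of degree $|\lambda|$. Adding $1$ to all entries of $\lambda$ multiplies it by $z_1\cdots z_N$. Moreover,
\begin{equation}\label{eq:inv}
P_\lambda(z_1^{-1},\dots,z_N^{-1})=P_{\lambda^*}(z_1,\dots,z_N),\qquad \lambda^*=(-\lambda_N,\dots,-\lambda_1).
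\end{equation}
The branching rule \cite[(VI.7.13$'$) and Example~VI.6.2]{M} reads
\[
P_\lambda(z_1,\dots,z_N)=\sum_{\mu\in\Sg_{N-1}:\ \mu\prec\lambda}\psi_{\lambda/\mu}\,z_N^{|\lambda|-|\mu|}P_\mu(z_1,\dots,z_{N-1}),
\]
where
\begin{equation}\label{eq:psi}
\psi_{\lambda/\mu}=\prod_{1\le i\le j<N}
\frac{\f(q^{\mu_i-\mu_j}t^{j-i})}{\f(q^{\lambda_i-\mu_j}t^{j-i})}\,
\frac{\f(q^{\lambda_i-\lambda_{j+1}}t^{j-i})}{\f(q^{\mu_i-\lambda_{j+1}}t^{j-i})},
\qquad \f(u)=\frac{(tu;q)_\infty}{(qu;q)_\infty}.
\end{equation}
All these coefficients are positive. The factor with indices $(i,j)$ equals $1$ if $\mu_i=\lambda_i$ or if $\mu_j=\lambda_{j+1}$.

\subsection{Pieri rule and principal specialization}

We apply the Pieri rule \cite[(VI.6.24.i) and Example~VI.6.2]{M} in the inverse variables, using \eqref{eq:inv}. For $\alpha\in\Sg_r$ and $0<y<\min z_i$ it gives
\begin{equation}\label{eq:pieri}
\sum_{\nu}\chi_{\alpha/\nu}\,y^{|\alpha|-|\nu|}P_\nu(z_1,\dots,z_r)=P_\alpha(z_1,\dots,z_r)\prod_{i=1}^r\Pi(y/z_i).
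\end{equation}
The sum is over $\nu\in\Sg_r$ with $\alpha_1\ge\nu_1\ge\dots\ge\alpha_r\ge\nu_r$, and
\begin{equation}\label{eq:chi}
\chi_{\alpha/\nu}=\prod_{1\le i\le j\le r}\frac{\f(q^{\nu_i-\nu_j}t^{j-i})}{\f(q^{\alpha_i-\nu_j}t^{j-i})}
\prod_{1\le i\le j<r}\frac{\f(q^{\alpha_i-\alpha_{j+1}}t^{j-i})}{\f(q^{\nu_i-\alpha_{j+1}}t^{j-i})}.
\end{equation}
Note that $\chi_{\alpha/\alpha}=1$. We will also need two formulas for $\Pi$, valid for $0\le u<1$ and $|z_i|<1$:
\begin{equation}\label{eq:Pi}
\log\Pi(u)=\sum_{k\ge1}\frac{1-t^k}{1-q^k}\frac{u^k}k\le\frac1{1-q}\,\frac u{1-u},
\qquad
\sum_{k\ge0}\frac{(t;q)_k}{(q;q)_k}P_{(k,0,\dots,0)}(z)=\prod_i\Pi(z_i).
\end{equation}
For $t>0$ the principal specialization is \cite[(VI.6.11)]{M}
\begin{equation}\label{eq:principal}
P_\lambda(1,t,\dots,t^{N-1})=t^{\sum_i(i-1)\lambda_i}\prod_{1\le i<j\le N}\frac{\Pi(t^{j-i})}{\Pi(q^{\lambda_i-\lambda_j}t^{j-i})}.
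\end{equation}

\subsection{Markov kernels}

As in \eqref{eq:Gamma}, the branching rule lets us delete any one variable and obtain a random shorter signature. The law obtained after deleting a set of variables does not depend on the order of deletion. Indeed, it is read off from the expansion of $P_\kappa$ in Macdonald polynomials of the remaining variables.

Deleting $x_N,x_{N-1},\dots$ in this order produces a random Gelfand--Tsetlin pattern
\[
\kappa=\lambda^N\succ\lambda^{N-1}\succ\dots\succ\lambda^1 .
\]
We denote the law of $\lambda^n$ by $\Lambda^N_n(\kappa,\cdot)$. The kernel $\Gamma_N$ deletes $x_1$ instead.

\section{Limit transition}\label{sec:limit}

\subsection{Setup}

We first study the kernels $\Lambda^N_n$, and return to $\Gamma_N$ in Section~\ref{sub:final}. For $R\ge n$ let
\[
\epsilon_n(R)=\sup\bigl\|\Lambda^N_n(\kappa,\cdot)-\Lambda^{N'}_n(\kappa',\cdot)\bigr\|_{TV},
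\]
where the supremum is again over $N,N'\ge R$ and $\kappa_{\le R}=\kappa'_{\le R}$. This quantity is nonincreasing in $R$. Constants may depend on $q$, $t$ and the sequence $x$, but never on $N$ or on a signature.

\subsection{Splitting the branching coefficient}

\begin{Lemma}\label{lem:split}
There is $K=K(q,t)$ with the following property. Let $r\le n$, $\lambda\in\Sg_{n+1}$, $\mu\in\Sg_n$ and $\mu\prec\lambda$. Then
\[
\psi_{\lambda/\mu}=\chi_{\lambda_{\le r}/\mu_{\le r}}\ \psi_{\lambda_{>r}/\mu_{>r}}\ I,
\]
where $0<I\le K$, and $I=1$ if $\mu_{\le r}=\lambda_{\le r}$.
\end{Lemma}

\begin{proof}
The factors of \eqref{eq:psi} with $i>r$ form $\psi_{\lambda_{>r}/\mu_{>r}}$. Among those with $i\le r$, the ones that involve only the first $r$ entries form \eqref{eq:chi}. What remains is
\begin{equation}\label{eq:I}
I=\prod_{i=1}^r\Biggl[\ \prod_{j=r+1}^n\frac{\f(q^{\mu_i-\mu_j}t^{j-i})}{\f(q^{\lambda_i-\mu_j}t^{j-i})}
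\prod_{j=r}^n\frac{\f(q^{\lambda_i-\lambda_{j+1}}t^{j-i})}{\f(q^{\mu_i-\lambda_{j+1}}t^{j-i})}\Biggr].
\end{equation}
This equals $1$ when $\mu_{\le r}=\lambda_{\le r}$. The function $\f$ is smooth and positive on $[0,1]$ with $\f(0)=1$, so $|\log\f(u)|\le C_0u$ there. By interlacing, every exponent of $q$ in \eqref{eq:I} is nonnegative. Hence $|\log I|\le4C_0\sum_{i\le r\le j}t^{j-i}\le4C_0(1-t)^{-2}$.
\end{proof}

\subsection{Frozen rows}

The next proposition is the main estimate. It shows that, at an index where $B_r(r)$ is bounded, the pattern splits into two pieces with probability bounded below.

\begin{Proposition}\label{prop:frozen}
For each $B<\infty$ there is $C=C(q,t,B)$ such that, whenever $B_r(r)\le B$, $r\le n\le N$ and $\kappa\in\Sg_N$,
\[
\Prob(\lambda^r=\kappa_{\le r})\ge1/C,\qquad
\Prob(\lambda^n_{\le r}\ne\kappa_{\le r})\le C\,B_r(n).
\]
\end{Proposition}

\begin{proof}
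The law of $(\lambda^N,\dots,\lambda^r)$ is proportional to the weight
\begin{equation}\label{eq:weight}
P_{\lambda^r}(x_1,\dots,x_r)\prod_{j=r+1}^N\psi_{\lambda^j/\lambda^{j-1}}\,x_j^{|\lambda^j|-|\lambda^{j-1}|},
\end{equation}
whose total mass is $P_\kappa(x_1,\dots,x_N)$. Split each $\lambda^j$ into its upper part $\lambda^j_{\le r}$ and its lower part $\lambda^j_{>r}$. The lower parts form a Gelfand--Tsetlin pattern with top row $\kappa_{>r}$. Consecutive upper parts interlace as in \eqref{eq:pieri}. The only other constraints are
\begin{equation}\label{eq:link}
\lambda^{j-1}_r\ge\lambda^j_{r+1},\qquad r<j\le N .
\end{equation}

For $J\subseteq\{r+1,\dots,N\}$, let $W_J$ be the total weight of the sequences in which $\lambda^j_{\le r}\ne\lambda^{j-1}_{\le r}$ exactly for $j\in J$. If $J=\varnothing$, then \eqref{eq:link} holds automatically, and Lemma~\ref{lem:split} gives
\[
W_\varnothing=P_{\kappa_{\le r}}(x_1,\dots,x_r)\,P_{\kappa_{>r}}(x_{r+1},\dots,x_N).
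\]
For general $J$, apply Lemma~\ref{lem:split} to each step, bound $I$ by $K$ for $j\in J$, and then drop \eqref{eq:link}. The sum factorizes. The lower parts contribute $P_{\kappa_{>r}}(x_{r+1},\dots,x_N)$. Sum the upper parts in the order $\lambda^r,\lambda^{r+1}_{\le r},\dots$, using \eqref{eq:pieri} without its term $\nu=\alpha$ at each step $j\in J$. We obtain
\begin{equation}\label{eq:WJ}
W_J\le W_\varnothing\prod_{j\in J}v_j,\qquad v_j=K\Bigl(\prod_{i\le r}\Pi(x_j/x_i)-1\Bigr).
\end{equation}
By \eqref{eq:Pi} and $B_r(r)\le B$, we have $v_j\le C'\sum_{i\le r}x_j/(x_i-x_j)$ with $C'=C'(q,t,B)$. Summing \eqref{eq:WJ} over all $J$ shows that the total mass is at most $e^{C'B}W_\varnothing$, which is the first claim. The sets $J$ that meet $\{n+1,\dots,N\}$ have total weight at most $e^{C'B}W_\varnothing\sum_{j>n}v_j$. Since the total mass is at least $W_\varnothing$, the second claim follows.
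\end{proof}

If $x$ is summable, then $B_r(r)<\infty$ whenever $x_r>x_{r+1}$, and this happens for arbitrarily large $r$. So for every $r$ there is $C_r$ such that
\begin{equation}\label{eq:F}
\Prob(\lambda^n_{\le r}\ne\kappa_{\le r})\le C_r\sum_{j>n}x_j,\qquad r\le n\le N .
\end{equation}

The same decomposition describes the effect of a large gap. Let $x_r>x_{r+1}$, $\alpha\in\Sg_r$ and $\beta\in\Sg_{N-r}$. Write $\beta-L$ for $\beta$ with $L$ subtracted from each entry. Then
\begin{equation}\label{eq:gap}
\lim_{L\to\infty}\frac{P_{(\alpha,\beta-L)}(x_1,\dots,x_N)}{P_\alpha(x_1,\dots,x_r)\,P_{\beta-L}(x_{r+1},\dots,x_N)}
=\prod_{i\le r<j\le N}\Pi(x_j/x_i).
\end{equation}
Indeed, fix the upper parts and shift the lower parts by $-L$. Then \eqref{eq:link} eventually holds and each factor \eqref{eq:I} tends to $1$. Dominated convergence applies because $I\le K$.

\subsection{Coupling}

\begin{Proposition}\label{prop:couple}
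If \eqref{eq:cond} holds, then $\epsilon_n(R)\to0$ as $R\to\infty$, for every $n$.
\end{Proposition}

\begin{proof}
Choose $B$ such that $B_r(r)\le B$ for infinitely many $r$. Take such an $r$ and any $s$ with $n\le s\le r$. Given $\kappa,\kappa'$ that share their first $r$ entries, run the two patterns independently down to level $r$.

With probability at least $\delta=C^{-2}$ both arrive at $\kappa_{\le r}$. Their conditional laws at level $n$ then coincide. Otherwise these laws are within $\epsilon_n(s)$ of each other, unless one of the first $s$ entries has changed in one of the patterns. By \eqref{eq:F},
\[
\epsilon_n(r)\le(1-\delta)\,\epsilon_n(s)+2C_s\sum_{j>r}x_j .
\]
Let $r\to\infty$ and then $s\to\infty$. The limit $\epsilon$ of $\epsilon_n(R)$ satisfies $\epsilon\le(1-\delta)\epsilon$, so it is zero.
\end{proof}

\subsection{Exponential decay}

Assume now that $x_n\le e^{A-3b n}$ for some $A$ and some $b>0$. The sequence may still contain long constant stretches, so we have to locate good indices. We use a variant of the lemma of Pliss \cite{Pl}. Put $\varphi(n)=-\log x_n-bn$ and
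\[
H_r=\Bigl\{y\in\mathbb R:\ \max_{i\le r}\varphi(i)<y<\min_{j>r}\varphi(j)\Bigr\}.
\]
These intervals are pairwise disjoint. Call $r$ a \emph{cut} if $H_r\ne\varnothing$. Let $D(R)$ be the total length of $H_1,\dots,H_R$, with $D(0)=0$.

\begin{Lemma}\label{lem:cuts}
We have $D(R)\ge bR-A-\varphi(1)$. If $s$ is a cut and $n\ge s$, then
\[
B_s(n)\le C\,e^{-(D(n)-D(s-1))},\qquad C=C(b).
\]
In particular, \eqref{eq:cond} holds.
\end{Lemma}

\begin{proof}
Since $x$ is nonincreasing, $\varphi(n)-\varphi(n+1)\le b$. So the levels that $\varphi$ crosses downward during its first $R$ steps have measure at most $bR$. Take any other level $y$ that is not a value of $\varphi$ and satisfies $\varphi(1)<y<\min_{j>R}\varphi(j)$. It is crossed exactly once, at some step $r\le R$, and therefore $y\in H_r$. As $\min_{j>R}\varphi(j)\ge2bR-A$, the first claim follows.

For $i\le s\le n<j$, the intervals $H_s,\dots,H_n$ lie between $\varphi(i)$ and $\varphi(j)$. Hence
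\[
x_j/x_i\le e^{-b(j-i)}\,e^{-(D(n)-D(s-1))}\le e^{-b}.
\]
Summing over $i$ and $j$ gives the second claim. There are infinitely many cuts because $D(R)\to\infty$.
\end{proof}

\begin{Proposition}\label{prop:rate}
There is $\gamma\in(0,1)$ such that $\epsilon_n(R)\le e^{-\gamma(D(R)-D(n-1))}$ for all $R\ge n\ge1$.
\end{Proposition}

\begin{proof}
Set $\epsilon_n(s)=1$ for $s<n$, so that the bound is trivially true for such $s$. Since $D$ increases only at cuts, it suffices to treat cuts $R\ge n$. We use induction on $R$.

Let $\kappa,\kappa'$ share their first $R$ entries, and run the two patterns independently down to level $R$. Let $s$ be the largest cut not exceeding $R$ such that the first $s$ entries are unchanged in both patterns. Put $s=0$ if there is no such cut, and let $X=D(R)-D(s)$. By Lemma~\ref{lem:cuts} and Proposition~\ref{prop:frozen}, $\Prob(s=R)\ge\delta$ for a constant $\delta>0$.

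Fix $u>0$ and let $s'\le R$ be the largest cut with $D(R)-D(s'-1)\ge u$. If $X\ge u$, then the first cut after $s$ has this property. So $s'$ exists and $s<s'$, which means that one of the first $s'$ entries has changed in one of the patterns. Therefore
\[
\Prob(X\ge u)\le2C\,B_{s'}(R)\le C'e^{-u}.
\]
For a small enough $\gamma$, independent of $n$ and $R$, we get
\[
\E\bigl[\mathbf 1_{s<R}\,e^{\gamma X}\bigr]\le1-\delta+\E\bigl[e^{\gamma X}-1\bigr]\le1-\delta+\frac{C'\gamma}{1-\gamma}\le1 .
\]
The conditional laws at level $n$ coincide if $s=R$, and otherwise they are within $\epsilon_n(s)$. By the induction hypothesis, the unconditional laws are within
\[
\E\bigl[\mathbf 1_{s<R}\,e^{-\gamma(D(s)-D(n-1))}\bigr]
=e^{-\gamma(D(R)-D(n-1))}\,\E\bigl[\mathbf 1_{s<R}\,e^{\gamma X}\bigr].
\]
This proves the bound for $R$.
\end{proof}

\subsection{Lower bounds}

Write $p_N=x_1+\dots+x_N$ and $p=\lim p_N\in(0,\infty]$. For $\kappa=(1,0,\dots,0)\in\Sg_N$ we have $P_\kappa=p_N$, so $\mu_1=0$ with probability $x_1/p_N$. Comparing $N=R$ with $N\to\infty$ gives
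\begin{equation}\label{eq:lower}
\Delta_r(R)\ge\frac{x_1}{p_R}-\frac{x_1}p\ge
\begin{cases}x_1p^{-2}\sum_{j>R}x_j,&p<\infty,\\ 1/R,&p=\infty.\end{cases}
\end{equation}
When $p=\infty$, a different choice of $\kappa$ gives more.

\begin{Proposition}\label{prop:necessary}
Let $p=\infty$, and fix $r\ge2$ with $x_r>x_{r+1}$. Then $\Delta_1(R)\ge x_1/p_r$ for all $R>r$.
\end{Proposition}

\begin{proof}
Take $\kappa=(1,0^{r-1},(-L)^{N-r})$, where exponents denote repetition. We compare $N\to\infty$ with $N=R$.

First fix $L$ and let $N\to\infty$. The partition $\nu=(L+1,L^{r-1})$ satisfies
\[
\Prob(\mu_1=1)\ge\Gamma_N(\kappa,\kappa_{\le N-1})=\frac{P_\nu(x_2,\dots,x_N)}{P_\nu(x_1,\dots,x_N)}.
\]
Expand $P_\nu$ in power sums. The coefficient of the $|\nu|$-th power of the first power sum is a positive multiple of the coefficient of $z_1\cdots z_{|\nu|}$, which is positive by the branching rule. This term dominates, because $\sum_{j\le N}x_j^k\le x_1^{k-1}p_N$ and $p_N\to\infty$. So the ratio tends to $1$.

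Now let $N=R$ and $L\to\infty$. For $k\ge0$ put $\mu^k=(0^{r-1},k-L,(-L)^{R-r-1})$. Only the factors with $j=r$ in \eqref{eq:psi} can differ from $1$, and
\[
\psi_{\kappa/\mu^k}\to\frac{\f(1)}{\f(q^k)}=\frac{(t;q)_k}{(q;q)_k}.
\]
Applying \eqref{eq:gap} to both polynomials in \eqref{eq:Gamma}, we find
\[
\Gamma_R(\kappa,\mu^k)\to\frac{x_1}{p_r}\cdot\frac{(t;q)_k}{(q;q)_k}\,
\frac{x_1^{-k}P_{(k,0,\dots,0)}(x_{r+1},\dots,x_R)}{\prod_{j=r+1}^R\Pi(x_j/x_1)}.
\]
By \eqref{eq:Pi} these limits sum to $x_1/p_r$. Fatou's lemma gives $\liminf_L\Prob(\mu_1=0)\ge x_1/p_r$. Together with the first limit, this proves the claim.
\end{proof}

\subsection{Final result}\label{sub:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}, parts (i) and (ii)]
Let $x$ be summable and $r<n\le R$. Delete $x_1$ to obtain $\mu$, and then delete $x_N,\dots,x_{n+1}$ to obtain $\nu\in\Sg_{n-1}$. By \eqref{eq:F} for the sequence $x_2,x_3,\dots$, we have $\nu_{\le r}=\mu_{\le r}$ outside an event of probability $O\bigl(\sum_{j>n}x_j\bigr)$. The order of deletion is immaterial, so $\nu$ has the law $(\Lambda^N_n\Gamma_n)(\kappa,\cdot)$. Hence
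\begin{equation}\label{eq:transfer}
\Delta_r(R)\le\epsilon_n(R)+C'_r\sum_{j>n}x_j .
\end{equation}
Under \eqref{eq:cond}, let $R\to\infty$ and then $n\to\infty$, using Proposition~\ref{prop:couple}. Together with Proposition~\ref{prop:necessary}, this proves (i).

Suppose that $x$ decays exponentially. Let $n$ be the least index with $D(n)\ge D(R)/2$. Then $n\le R$, and $n\to\infty$ as $R\to\infty$. Proposition~\ref{prop:rate} gives $\epsilon_n(R)\le e^{-\gamma D(R)/2}$. Lemma~\ref{lem:cuts} for the first cut $s$ gives
\[
\sum_{j>n}x_j\le x_1B_s(n)\le Cx_1e^{-D(R)/2}.
\]
Since $D(R)\ge bR-O(1)$, the bound \eqref{eq:transfer} is exponentially small in $R$. The converse follows from \eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:limit}]
By Theorem~\ref{thm:main}, the laws of $\mu_{\le r}$ under $\Gamma_N(\kappa_{\le N},\cdot)$ form a Cauchy sequence in total variation. Their limits are consistent in $r$ and define $\Gamma^x(\kappa,\cdot)$. The bound $\Delta_r(R)$ then also holds when $N$ or $N'$ is infinite. This gives both the continuity and the one-step convergence.

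Admissibility is preserved when $x_1$ is removed from the sequence. We can couple the first steps so that any prescribed number of entries agree with probability tending to $1$, and then iterate. Finally, \eqref{eq:Gamma} is unchanged when all variables are multiplied by the same constant. This gives time-homogeneity for geometric progressions.
\end{proof}

\section{Schur degeneration}\label{sec:schur}

When $t=q$, we have $\psi=\chi=1$ and $\Pi(u)=(1-u)^{-1}$, and $P_\kappa$ is the Schur polynomial $s_\kappa$. The logarithm of the weight of a pattern is then linear in its entries.

We use Holley's inequality \cite{H,AD}: if probability measures on a finite distributive lattice satisfy $m(a\wedge a')\,m'(a\vee a')\ge m(a)\,m'(a')$ for all $a,a'$, then they can be coupled so that $a\le a'$. Interlacing arrays are closed under entrywise maxima and minima. Thus the random pattern increases stochastically when its top row is raised, or when it is conditioned on lower bounds for its entries.

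\begin{Proposition}\label{prop:schur}
Let $t=q$, $n\le R\le N$ and $\kappa\in\Sg_N$. Then
\[
\bigl\|\Lambda^N_n(\kappa,\cdot)-\Lambda^R_n(\kappa_{\le R},\cdot)\bigr\|_{TV}\le B_n(R).
\]
For $R\ge2$, the law of $\mu_{\le R-1}$ under $\Gamma_N(\kappa,\cdot)$ is within $B_1(R)$ of $\Gamma_R(\kappa_{\le R},\cdot)$.
\end{Proposition}

\begin{proof}
We may assume that the bound in question is finite. By continuity in $x_{R+1},\dots,x_N$, we may also assume $x_{R+1}<x_R$. A tilde will refer to the system with $R$ variables and top row $\kappa_{\le R}$.

Since $\lambda^R\le\kappa_{\le R}$ entrywise, we can couple $\lambda^n\le\tilde\lambda^n$. Next, condition on all entries $\lambda^j_i$ with $i>R$. The remaining entries are then subject to the lower bounds \eqref{eq:link}, with $r=R$. Call their law without these bounds the free law. By \eqref{eq:pieri}, under the free law and for $z$ near $1$,
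\[
\E_{\rm free}\,z^{|\lambda^n|}=
\frac{s_{\kappa_{\le R}}(zx_1,\dots,zx_n,x_{n+1},\dots,x_R)}{s_{\kappa_{\le R}}(x_1,\dots,x_R)}
\prod_{i\le n}\ \prod_{R<j\le N}\frac{1-x_j/x_i}{1-x_j/(zx_i)}.
\]
The first ratio is $\E\,z^{|\tilde\lambda^n|}$. Differentiating at $z=1$ gives $\E_{\rm free}|\lambda^n|\ge\E|\tilde\lambda^n|-B_n(R)$. Imposing the lower bounds can only increase this mean. To see this, apply Holley's inequality to the free law restricted to entries at least $-L$, and let $L\to\infty$. Thus
\begin{equation}\label{eq:mean}
\E|\tilde\lambda^n|-\E|\lambda^n|\le B_n(R).
\end{equation}
In the monotone coupling, $\lambda^n\ne\tilde\lambda^n$ forces $|\tilde\lambda^n|-|\lambda^n|\ge1$. The first claim follows.

For the second claim, delete the variables in the order $x_1,x_2,\dots$. Let $\kappa(k)$ be the signature after $k$ deletions, so that $\mu=\kappa(1)$. The entries $\kappa_i(k)$ with $i\le R-k$ form a pattern with top row $\kappa_{\le R}$. Each of them with $k\ge1$ carries the weight $(x_{k+1}/x_k)^{\kappa_i(k)}$, exactly as in the system with $R$ variables. The other entries impose only lower bounds on them. So we can couple $\mu_{\le R-1}\ge\tilde\mu$.

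Interlacing gives $\mu_i\ge\kappa_{i+1}$ for $i\ge R$, and hence
\[
|\mu_{\le R-1}|-|\tilde\mu|\le\bigl(|\kappa_{\le R}|-|\tilde\mu|\bigr)-\bigl(|\kappa|-|\mu|\bigr).
\]
The two brackets are the exponents of $x_1$ in the two systems. By the symmetry of Schur polynomials, they are distributed as $|\tilde\lambda^1|$ and $|\lambda^1|$. Now \eqref{eq:mean} with $n=1$ bounds the mean of the left-hand side by $B_1(R)$, and we conclude as before.
\end{proof}

The proposition gives
\begin{equation}\label{eq:schur}
\epsilon_n(R)\le2B_n(R),\qquad\Delta_r(R)\le2B_1(R).
\end{equation}
Together with \eqref{eq:lower} and Proposition~\ref{prop:necessary}, this proves part (iii) of Theorem~\ref{thm:main}.

The monotonicity used here fails for general $(q,t)$. For example, let $q=0$, $N=2$ and $z=x_1/x_2>1/t$. The probability that $\lambda^1=2$ is $z^2/(1+(1-t)z+z^2)$ for the top row $(2,0)$. For the larger top row $(2,1)$ it is $z^2/(z+z^2)$, which is smaller.

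\section{Geometric progressions}\label{sec:geom}

In this section $x_n=c^{n-1}$ with $0<c<1$, and $(q,t)$ is arbitrary. Let $\kappa(n)$ be the state after deleting $x_1,\dots,x_n$, where the initial state $\kappa$ has length $N\le\infty$.

\subsection{Reflected estimates}

\begin{Lemma}\label{lem:reflect}
There are $C$ and $\rho\in(0,1)$, independent of $N\le\infty$, such that for $n<N$ and $k\ge0$:
\begin{enumerate}
\item[\rm(a)] $\Prob\bigl(\kappa_{d-n}(n)\ne\kappa_d\text{ for some }d>n+k\bigr)\le C\rho^k$.
\item[\rm(b)] If $\kappa,\kappa'\in\Sg_N$ satisfy $\kappa_d=\kappa'_d$ for all $d>k$, and $n\ge k$, then the laws of $\kappa(n)$ and $\kappa'(n)$ are within $\rho^{n-k}$ in total variation.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $N$ be finite. The sequence $(x_N^{-1},\dots,x_1^{-1})$ is proportional to $(x_1,\dots,x_N)$. So by \eqref{eq:inv}, $\kappa(n)^*$ has the law $\Lambda^N_{N-n}(\kappa^*,\cdot)$. Since $B_r(r+k)\le Cc^k$ uniformly in $r$, part (a) is Proposition~\ref{prop:frozen} with $r=N-n-k$. With $b=\frac13\log(1/c)$ we have $D(R)=2bR$, so part (b) is Proposition~\ref{prop:rate} with $R=N-k$.

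Both bounds are determined by cylinder events. They pass to $N=\infty$ by Corollary~\ref{cor:limit}.
\end{proof}

\subsection{Sum-to-one identity}

\begin{proof}[Proof of Theorem~\ref{thm:sum}]
Lemma~\ref{lem:reflect}(a) with $n=1$ shows that $\Gamma^x(\kappa,\cdot)$ is carried by $\mathcal N(\kappa)$. Fix $\mu\in\mathcal N(\kappa)$, and take $r$ such that $\mu_j=\kappa_{j+1}$ for $j>r$. By the same bound, the probability of the cylinder given by $\mu_{\le r}$ exceeds the mass of the single point $\mu_{\le N-1}$ by at most $C\rho^r$. This holds uniformly in $r<N\le\infty$. Therefore
\[
\Gamma^x(\kappa,\{\mu\})=\lim_{N\to\infty}\Gamma_N(\kappa_{\le N},\mu_{\le N-1}).
\]
For $c=t$, formula \eqref{eq:principal} shows that the expression under the limit equals
\[
\psi_{\kappa_{\le N}/\mu_{\le N-1}}\prod_{j=1}^{N-1}t^{\,j(\mu_j-\kappa_{j+1})}\frac{\Pi(q^{\kappa_1-\kappa_{j+1}}t^j)}{\Pi(t^j)}
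\prod_{1\le i<j<N}\frac{\Pi(q^{\kappa_{i+1}-\kappa_{j+1}}t^{j-i})}{\Pi(q^{\mu_i-\mu_j}t^{j-i})}.
\]
The coefficient $\psi$ does not depend on $N$ once $N>r$. A factor of the double product equals $1$ for $i>r$, and is $1+O(t^{j-i})$ otherwise. Finally, $\prod_{j\ge1}\Pi(t^j)^{-1}$ telescopes to $(t;q)_\infty$. The limit is therefore \eqref{eq:Upsilon}.
\end{proof}

Let us match this with \cite{P}. Suppose that $\kappa$ is a partition with at most $m$ columns, and that $\vec{\mathsf x}$ encodes its columns as in the introduction. The partition $\pi(\vec{\mathsf x})$ of \cite[Section~3.1]{P} is $\kappa_{\le N}^*$ with $N+m$ added to each entry. By \eqref{eq:inv}, the finite kernel used there is $\Gamma_N$ for $x_n=t^{n-1}$. Hence the limit $\Upsilon_m$ computed in \cite{P} is the restriction of $\Upsilon_\infty$ to such partitions.

\subsection{Stationary distributions}

With finitely many particles the chain is eventually absorbed. With infinitely many, it has a large family of stationary states, which we now classify.

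The kernel $\Gamma^x$ commutes with adding a constant to all entries. It therefore induces a chain on the gaps $g_j=\kappa_j-\kappa_{j+1}$, where $g_j$ is the number of particles at height $j\ge1$. Far from the wall, particles descend at unit speed. This suggests recording a trajectory by its incoming configuration. Two-sided sequences play a similar role for the Mallows model \cite{GO} and for $q$-deformed characters \cite{CG}.

\begin{Theorem}\label{thm:stationary}
Let $(g(n))_{n\in\Z}$ be a version of the gap chain defined for all integer times. Almost surely, the limits
\[
a_d=\lim_{n\to-\infty}g_{d-n}(n),\qquad d\in\Z,
\]
exist. The map from the law of $g$ to the law of $a$ is a bijection onto the probability measures on $\Z_{\ge0}^{\Z}$. It identifies the stationary distributions of the gap chain with the shift-invariant measures.
\end{Theorem}

\begin{proof}
Write $a_d(n)=g_{d-n}(n)$ for $d>n$. Lemma~\ref{lem:reflect} also holds for gaps: in (b), choose representatives $\kappa,\kappa'$ that agree beyond the index $k$. By (a),
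\[
\Prob\bigl(a_d(n+1)\ne a_d(n)\bigr)\le C\rho^{d-n-2}.
\]
So $a_d(n)$ stabilizes as $n\to-\infty$, by the Borel--Cantelli lemma. Applying (a) between the times $m$ and $n$ and letting $m\to-\infty$ gives
\begin{equation}\label{eq:incoming}
\Prob\bigl(a_d(n)\ne a_d\text{ for some }d>n+k\bigr)\le C\rho^k .
\end{equation}

For a deterministic sequence $a$, let $\mathsf P^a_m$ be the law of the chain started at time $m$ from $(a_{m+1},a_{m+2},\dots)$. Fix $n>m$ and put $k=\lfloor(n-m)/2\rfloor$. Consider any chain with $a_d(m)=a_d$ for all $d>m+k$. By (b), its law from time $n$ onward is within $\rho^k$ of that under $\mathsf P^a_m$.

By (a), the chain $\mathsf P^a_{m'}$ with $m'<m$ meets this condition with probability at least $1-C\rho^k$. So for each $n$, the laws of the trajectory from time $n$ onward converge in total variation as $m\to-\infty$. The limits define the law $\mathsf P^a$ of a chain indexed by $\Z$, and $\mathsf P^a$ is measurable in $a$. It satisfies \eqref{eq:incoming} with the given $a$, so its incoming sequence is $a$. Mixtures of the laws $\mathsf P^a$ prove surjectivity.

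Now take any version $g$ and condition on its past up to time $m$, which determines $a$. By \eqref{eq:incoming} and (b), its law from time $n$ onward is within $(C+1)\rho^k$ of that under $\E\,\mathsf P^a_m$. Letting $m\to-\infty$ shows that the law of $g$ is $\E\,\mathsf P^a$. This proves injectivity.

Finally, shifting time by one replaces $(a_d)$ by $(a_{d+1})$. Stationary distributions correspond bijectively to stationary versions indexed by $\Z$, and the last claim follows.
\end{proof}

\section{Gelfand--Tsetlin patterns}\label{sec:GT}

A \emph{coherent system} is a sequence of probability measures $M_n$ on $\Sg_n$ with $M_{n+1}\Lambda^{n+1}_n=M_n$. Equivalently, it is the law of an infinite pattern $\lambda^1\prec\lambda^2\prec\cdots$ that is Gibbs for the weights \eqref{eq:weight}. The extreme coherent systems form the boundary of the Gelfand--Tsetlin graph with these weights.

For admissible $x$ we have $\epsilon_n(R)\to0$, by Proposition~\ref{prop:couple} or by \eqref{eq:schur}. So for each $\kappa\in\Sg_\infty$ the limits
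\[
\Lambda^\infty_n(\kappa,\cdot)=\lim_{N\to\infty}\Lambda^N_n(\kappa_{\le N},\cdot)
\]
exist in total variation. They form a coherent system and depend continuously on $\kappa$.

\begin{Theorem}\label{thm:boundary}
Let $x$ be admissible. The formula
\[
M_n=\int\Lambda^\infty_n(\kappa,\cdot)\,M(d\kappa)
\]
is a bijection between probability measures $M$ on $\Sg_\infty$ and coherent systems. In particular, the boundary is $\Sg_\infty$. Moreover, for $\kappa^{(N)}\in\Sg_N$, the measures $\Lambda^N_n(\kappa^{(N)},\cdot)$ converge in total variation for every $n$ if and only if each coordinate of $\kappa^{(N)}$ stabilizes.
\end{Theorem}

\begin{proof}
Take a coherent system and its infinite pattern. Each $\lambda^n_i$ is nondecreasing in $n$. By \eqref{eq:F} it almost surely has a finite limit $\kappa_i$. Since $\epsilon_n(R)\to0$, bounded convergence gives
\[
M_n=\E\,\Lambda^N_n(\lambda^N,\cdot)\to\E\,\Lambda^\infty_n(\kappa,\cdot),\qquad N\to\infty .
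\]
This proves the existence of $M$. The estimate \eqref{eq:F} also holds for $\Lambda^\infty_n(\kappa,\cdot)$, so under this system $\lambda^n\to\kappa$ coordinatewise, almost surely. Thus $M$ must be the law of $\lim\lambda^n$, which proves uniqueness.

In the last statement, sufficiency follows from $\epsilon_n(R)\to0$. For necessity, fix $r$ and choose $n$ so large that the right-hand side of \eqref{eq:F} is below $1/3$. The law of $\lambda^n_{\le r}$ then has an atom of mass greater than $2/3$ at $\kappa^{(N)}_{\le r}$. If these laws converge, the position of this atom stabilizes.
\end{proof}

This also gives the limits of normalized Macdonald polynomials. For $\kappa\in\Sg_N$ we have
\[
\frac{P_{\kappa}(z_1,\dots,z_n,x_{n+1},\dots,x_N)}{P_{\kappa}(x_1,\dots,x_N)}
=\sum_{\mu\in\Sg_n}\Lambda^N_n(\kappa,\mu)\,\frac{P_\mu(z_1,\dots,z_n)}{P_\mu(x_1,\dots,x_n)},
\]
and the ratios on the right have modulus at most $1$ on the torus $|z_i|=x_i$. So for admissible $x$, the left-hand side converges uniformly on this torus along every sequence of signatures whose coordinates stabilize. Up to the inversion \eqref{eq:inv}, this is the form in which the question was posed in \cite{G}.

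\end{document}
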